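\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bm}{\mathbf m}
\newcommand{\rd}{\mathrm d}
\newcommand{\I}{\mathrm I}
\newcommand{\N}{\mathrm N}
\newcommand{\T}{\mathrm T}
\newcommand{\Tp}{{\mathrm T^{\mathrm p}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
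\newcommand{\sil}{\mathrm{sil}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\vect}{\mathrm{vect}}
\newcommand{\ov}{\overline}
\newcommand{\rel}{\mathbin{\square}}

\title{A Short Proof of Invariance and Uniqueness\\ for the Evaluation of Extruded Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Extruded graphs describe the neighborhoods of vertices in Turaev--Viro models with defects. Farnsteiner and Schweigert defined an evaluation of these graphs and proved that it assigns traces to loops, that it is invariant under local moves, and that on the sphere it is determined by the moves and its values on lasso graphs. We give a short, self-contained proof of these results. It rests on a formula that expresses the evaluation through commuting operators located at the corners of the graph.
\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification:} 18M20; 18M30; 81T45.

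\section{Introduction}

State sums turn representation-theoretic data into topological invariants by local rules. In the Turaev--Viro construction \cite{TV,BW}, the local rule at a vertex is the evaluation of a graph on a small sphere, with labels in a spherical fusion category. Models with defects, studied for example in \cite{CM,KK,Me}, involve several fusion categories and bimodule categories between them. They require a more general evaluation.

Farnsteiner and Schweigert \cite{FS} constructed such an evaluation for what they call \emph{extruded graphs}; see also the thesis \cite{Fa}. (For a related evaluation, with labels in a bicategory of module categories, see \cite{FGJS}.) An extruded graph $\Sigma$ has a node space $\N$, a pre-block space $\Tp$ and a block space $\T\subset\Tp$, the last two modeled on \cite{FSS}. The evaluation is a composite
\[
|\Sigma|\colon\ \N\xrightarrow{\ \delta\ }\Tp\xrightarrow{\ \pi\ }\T,
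\]
where $\pi$ projects onto the vectors with trivial holonomy around every face. The main result of \cite{FS} is that this map can be computed by simplifying the graph. It has three parts \cite[Theorems~3.16, 4.4 and~4.7]{FS}: loops evaluate to traces, five local moves preserve the evaluation, and the evaluation on the sphere is unique. We reprove them as Theorems~\ref{thm:loop}, \ref{thm:moves} and~\ref{thm:unique}.

The proof in \cite{FS,Fa}, which is the only one we know of, takes place on the pre-block space. This space is a direct sum over simple labels of the edges, so an object that is carried along an edge has to be decomposed again into simple objects. The proof uses a graphical calculus for bi-balanced functors and their split equalizers, and it contains separate calculations with dual bases for contraction, for edge fusion and for the loop. Three results are imported from the framed theory of \cite{FSS}: flatness is independent of a base point, and contraction and edge fusion induce isomorphisms of block spaces.

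We work on the node spaces instead, with labels that need not be simple. Every corner $c$ of a face $P$ carries an operator $\ell_{c,a}$ that inserts an arc labeled by $a$, and the projector of $P$ satisfies
\begin{equation}\label{eq:key}
h_P\circ\delta=\frac1{\cD_\cA}\sum_{\ba}\rd_\ba\;\delta\circ\prod_{c\text{ corner of }P}\ell_{c,\ba}.
\end{equation}
The edges of $P$ contribute no operators to the right-hand side. As a result, contraction becomes Fubini's theorem for coends, edge fusion becomes the composition of two adjunction maps, and the value of a loop follows from $\Tr(ag)=\rd_a\Tr(g)$. Dual bases occur once, in Lemma~\ref{lem:silent}. The three results imported from \cite{FSS} are obtained along the way. From \cite{FS} we use the definitions, but none of the results.

The right-hand side of \eqref{eq:key} is a form of the plaquette operator of Levin and Wen \cite{LW}. Kirillov \cite{Ki} describes that operator as the insertion of a loop, and versions with defects appear in \cite{KK,Ko2}. We also keep three ideas from \cite{FS}: comparing pre-block spaces by an injection in the case of edge fusion, decomposing two of the moves into elementary ones, and proving uniqueness by reduction to a lasso graph. Our contribution is to establish \eqref{eq:key} for extruded graphs and to use it in place of the calculations in components.

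Section~\ref{sec:alg} contains two algebraic lemmas. In Section~\ref{sec:graphs} we define the evaluation, prove \eqref{eq:key} and evaluate loops. Section~\ref{sec:moves} lists the moves, states their invariance and deduces uniqueness. The moves are checked in Appendix~\ref{app:moves}. Appendix~\ref{app:conv} compares our conventions with those of \cite{FS}; in particular, it settles two normalizations that are not used consistently there.

\section{Algebraic preliminaries}\label{sec:alg}

The ground field $\mathbb K$ is algebraically closed of characteristic $0$. Categories are linear, finite and semisimple, and functors are linear. Monoidal, pivotal and module structures are taken to be strict; see \cite{EGNO} for terminology. We use the following notation.
\begin{itemize}\itemsep=0pt
\item Hom-spaces are written $\langle x,y\rangle$, and an overline denotes the opposite category. Bold letters run over representatives of the simple objects.
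\item Juxtaposition denotes a tensor product or an action, and an object also stands for its identity morphism. Opposite bimodule categories have the actions $b\,\ov m\,a=\ov{a^*mb^*}$.
\item $\cA$ and $\cB$ are spherical fusion categories. The duality morphisms are $\varepsilon_a\colon aa^*\to1$ and $\eta_a\colon1\to aa^*$, so that $\varepsilon_a\circ\eta_a=\rd_a=\rd_{a^*}$. The number $\cD_\cA=\sum_\ba\rd_\ba^2$ is non-zero \cite{ENO}.
\end{itemize}

\subsection{Dinatural families}

Let $S$ be a bilinear functor on $\ov\cX\times\cX$. A family $t_m\colon S(m,m)\to y$ is \emph{dinatural} if $t_m\circ S(f,m)=t_n\circ S(n,f)$ for all $f\colon m\to n$, and dually for families $y\to S(m,m)$. By semisimplicity, a dinatural family is freely determined by its members at the simple objects. Thus $\bigoplus_\bm S(\bm,\bm)$ is both the coend and the end of $S$. In particular, composition identifies
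\begin{equation}\label{eq:yoneda}
\int^{m}\langle x,m\rangle\otimes\langle m,y\rangle=\langle x,y\rangle .
\end{equation}
Semisimplicity also implies that every functor $\ov\cX\to\vect$ is representable.

\subsection{Centers and arc operators}\label{sec:centers}

Let $\cX$ be an $\cA$-$\cA$-bimodule category. A \emph{balancing} of $x\in\cX$ is a natural isomorphism $\sigma_a\colon ax\to xa$ with $\sigma_1=\id$ and $\sigma_{ab}=(\sigma_ab)\circ(a\sigma_b)$. Objects with balancings form the center $\cZ=Z_\cA(\cX)$. We usually suppress the forgetful functor, and we call a morphism \emph{central} if it lies in the subspace $\langle x,y\rangle_\cZ\subset\langle x,y\rangle$. The braided evaluation and coevaluation
\[
\rho_a=(x\varepsilon_a)\circ(\sigma_aa^*)\colon\ axa^*\to x,\qquad
\chi_a=(a\sigma_{a^*})\circ(\eta_ax)\colon\ x\to axa^*
\]
are dinatural in $a$ and satisfy
\begin{equation}\label{eq:rho}
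\rho_{ab}=\rho_a\circ(a\rho_ba^*),\qquad \chi_{ab}=(a\chi_ba^*)\circ\chi_a,\qquad \rho_a\circ\chi_a=\rd_a\,\id_x.
\end{equation}
A morphism is central if and only if it commutes with all $\rho_a$, or equivalently with all $\chi_a$. The object $\ov x$ lies in the center of $\ov\cX$, with braided evaluation $\ov{\chi_a}$.

Conversely, a dinatural family $\rho$ that satisfies $\rho_1=\id$ and the first identity in \eqref{eq:rho} comes from a unique balancing. This balancing is $\sigma_a=(\rho_aa)\circ(ax\eta_{a^*})$, with inverse the mate of $\sigma_{a^*}$. We have thus recalled the standard description of the center by the central monad \cite{DS,Ko1}.

The \emph{arc operators} of $x$ are the maps
\[
\ell_a\colon\ \langle p,x\rangle\to\langle apa^*,x\rangle,\qquad \ell_a(v)=\rho_a\circ(ava^*),\qquad p\in\cX .
\]
For $g\colon p'\to p$ and $t\colon a\to b$ they obey
\begin{equation}\label{eq:arcs}
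\begin{gathered}
\ell_1=\id,\qquad \ell_{ab}=\ell_a\ell_b,\\
\ell_a(v\circ g)=\ell_a(v)\circ(aga^*),\qquad \ell_a(v)\circ(apt^*)=\ell_b(v)\circ(tpb^*).
\end{gathered}
\end{equation}
By the Yoneda lemma, a balancing of $x$ is the same as a family of operators satisfying \eqref{eq:arcs}. A morphism is central precisely if postcomposition with it commutes with the arc operators.

\subsection{Traces and silent objects}

A \emph{trace} on a left $\cA$-module category $\cM$ \cite{Sc1} is a family of linear forms $\Tr\colon\langle m,m\rangle\to\mathbb K$ such that the pairings $\Tr(f\circ g)$ are symmetric and non-degenerate, and
\begin{equation}\label{eq:ptr}
\Tr(f)=\Tr\big((\varepsilon_am)\circ(af)\circ(\eta_am)\big)\qquad\text{for } f\in\langle a^*m,a^*m\rangle .
\end{equation}
In particular, $\Tr(ag)=\rd_a\Tr(g)$. A bimodule category is \emph{traced} if it has one trace that is compatible in this way with both actions. Deligne products carry the product trace.

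The \emph{silent object} of a traced module category $\cM$ is $\I=\I_\cM=\bigoplus_\bm\bm\boxtimes\ov\bm\in\cM\boxtimes\ov\cM$. It is an end and a coend by means of the dinatural families
\[
\tau_m\colon\ \I\to m\boxtimes\ov m,\quad \tau_\bm=\mathrm{pr}_\bm,\qquad\text{and}\qquad
\kappa_m\colon\ m\boxtimes\ov m\to\I,\quad \kappa_\bm=\rd_\bm^{-1}\,\mathrm{incl}_\bm .
\]
We equip it with its usual balancing as an end, which is defined by
\begin{equation}\label{eq:sigmaI}
(\tau_ka)\circ\sigma_a=\big(\varepsilon_ak\boxtimes\ov{a^*k}\big)\circ(a\tau_{a^*k}),\qquad k\in\cM .
\end{equation}
The map
\[
\sil\colon\ \langle m,n\rangle\to\langle m\boxtimes\ov n,\I\rangle,\qquad \sil(g)=\kappa_n\circ(g\boxtimes\ov n),
\]
is natural, and it is bijective for simple $m$ and $n$. Hence it is an isomorphism.

\begin{Lemma}\label{lem:silent}
For $a\in\cA$, $m\in\cM$ and $g\in\langle m,m\rangle$,
\[
{\rm(i)}\ \ (a\tau_ma^*)\circ\chi_a=\tau_{am},\qquad
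{\rm(ii)}\ \ \ell_a(\kappa_m)=\kappa_{am},\qquad
{\rm(iii)}\ \ \Tr(\sil(g)\circ\tau_m)=\Tr(g).
\]
\end{Lemma}

\begin{proof}
Apply \eqref{eq:sigmaI} to $a^*$. It shows that the left-hand side of (i) is $\tau_{am}$ followed by the action of $(a\varepsilon_{a^*})\circ(\eta_aa)=\id_a$ on the first factor. This proves (i).

Let $\varphi_\alpha\in\langle m,k\rangle$ and $\varphi^\alpha\in\langle k,m\rangle$ be dual bases for the trace pairing. Then
\begin{equation}\label{eq:taukappa}
\tau_k\circ\kappa_m=\sum_\alpha\varphi_\alpha\boxtimes\ov{\varphi^\alpha},
\end{equation}
because both sides are dinatural in $k$ and in $m$ and agree on simple objects. With $k=m$, the left-hand side of (iii) becomes $\sum_\alpha\Tr(\varphi_\alpha\circ g)\Tr(\varphi^\alpha)=\Tr(g)$.

For (ii), note that \eqref{eq:sigmaI} gives $\tau_k\circ\rho_a=(\varepsilon_ak\boxtimes\ov{\eta_ak})\circ(a\tau_{a^*k}a^*)$. Using \eqref{eq:taukappa} with $a^*k$ in place of $k$, we obtain
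\[
\tau_k\circ\ell_a(\kappa_m)=\sum_\alpha\big((\varepsilon_ak)\circ(a\varphi_\alpha)\big)\boxtimes\ov{(a\varphi^\alpha)\circ(\eta_ak)} .
\]
The two families on the right are bases of $\langle am,k\rangle$ and $\langle k,am\rangle$, and they are dual by \eqref{eq:ptr}. So the sum equals $\tau_k\circ\kappa_{am}$ for every $k$.
\end{proof}

If $\cM$ is a traced $\cA$-$\cB$-bimodule category, the same construction applies to the left $\cB$-module category $\ov\cM$, with the same $\I$, $\tau$ and $\kappa$. It gives a second balancing of $\I$ that commutes with the first. For this balancing the lemma holds with $mb^*$ in place of $am$.

\subsection{Induction and relative Deligne products}

Let $\cX$ and $\cZ$ be as in Section~\ref{sec:centers}, and let $p\in\cX$. The bimodule functor $\cA\boxtimes\ov\cA\to\cX$, $a\boxtimes\ov b\mapsto apb^*$, sends the silent object of the left module category $\cA$ to the \emph{induced object}
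\[
\square p=\bigoplus_\ba\ba p\ba^*\in\cZ .
\]
For $x,y\in\cZ$ and morphisms $u\colon x\to p$, $v\colon p\to y$ and $g\colon x\to y$ in $\cX$, put
\[
\hat v=\sum_\ba\rd_\ba\,\ell_\ba(v)\circ\mathrm{pr}_\ba,\qquad
\check u=\sum_\ba\mathrm{incl}_\ba\circ(\ba u\ba^*)\circ\chi_\ba,\qquad
r(g)=\frac1{\cD_\cA}\sum_\ba\rd_\ba\,\ell_\ba(g)\circ\chi_\ba .
\]
Composing the first two sums gives
\begin{equation}\label{eq:hatcheck}
\hat v\circ\check u=\cD_\cA\;r(v\circ u).
\end{equation}
The next lemma is known; for the projection $r$, see \cite[Lemma~2.2]{BK} and \cite[Section~2.8]{FS}. We deduce it from Lemma~\ref{lem:silent}.

\begin{Lemma}\label{lem:r}
The maps $v\mapsto\hat v$ and $u\mapsto\check u$ are bijections $\langle p,y\rangle\to\langle\square p,y\rangle_\cZ$ and $\langle x,p\rangle\to\langle x,\square p\rangle_\cZ$. The map $r$ is a projection of $\langle x,y\rangle$ onto $\langle x,y\rangle_\cZ$.
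\end{Lemma}

\begin{proof}
The object $\square p$ inherits families $\kappa_b\colon bpb^*\to\square p$ and $\tau_b\colon\square p\to bpb^*$ that satisfy Lemma~\ref{lem:silent}(i) and (ii). The morphism $\hat v$ is characterized by $\hat v\circ\kappa_b=\ell_b(v)$ for all $b$. By (ii), a morphism $t\colon\square p\to y$ is central if and only if $t\circ\kappa_{ab}=\ell_a(t\circ\kappa_b)$ for all $a$ and $b$. Since $\ell_{ab}=\ell_a\ell_b$, this says exactly that $t=\hat v$ with $v=t\circ\kappa_1$. The statement on $\check u$ is dual, with $\tau$, $\chi$ and (i) in place of $\kappa$, $\rho$ and (ii).

Taking $u=\id_x$ in \eqref{eq:hatcheck} now shows that $r(g)$ is central. If $g$ is already central, then $\ell_a(g)\circ\chi_a=g\circ\rho_a\circ\chi_a=\rd_ag$, so that $r(g)=g$.
\end{proof}

For bimodule categories ${}_\cA\cM_\cB$ and ${}_\cB\cN_{\mathcal C}$, the \emph{relative Deligne product} is $\cM\rel\cN=Z_\cB(\cM\boxtimes\cN)$, and we write $m\rel n=\square(m\boxtimes n)$. It is a finite semisimple $\cA$-$\mathcal C$-bimodule category, and $m\mapsto1\rel m$ is a bimodule equivalence $\cM\to\cA\rel\cM$ \cite{ENOM}. If $\cM$ and $\cN$ are traced, so is $\cM\rel\cN$ \cite{Sc2}; the value of this trace will play no role.

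\section{Extruded graphs and a formula for their evaluation}\label{sec:graphs}

\subsection{Extruded graphs}

Consider a finite oriented graph without isolated vertices on a closed oriented surface, such that all faces are disks. Following \cite{FS}, we call the vertices \emph{nodes}, the edges (\emph{defect}) \emph{lines} and the faces \emph{domains}. A line has two \emph{ends} and two \emph{sides}. Its ends may lie at the same node, and its sides in the same domain. A \emph{corner} is the sector between consecutive ends at a node; a univalent node has one corner.

\begin{Definition}
An \emph{extruded graph} $\Sigma$ is such a graph with the following labels.
\begin{itemize}\itemsep=0pt
\item Each domain $P$ carries a spherical fusion category $\cA_P$.
\item Each line $e$ carries a traced bimodule category $\cM_e$ over the categories on its left and right, and an object $m_e\in\cM_e$. We place $\cM_e$ and $\ov{\cM_e}$ at its two ends, according to the orientation.
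\item Each node $\nu$ carries an object $x_\nu$ of the Deligne product of the categories at the ends incident to $\nu$. Every corner at $\nu$ makes this product a bimodule category, with the left action on one adjacent factor and the right action on the other. The object $x_\nu$ is equipped with commuting balancings, one for each corner.
\end{itemize}
\end{Definition}

Thus $x_\nu$ is an object of the cyclic relative Deligne product, called the \emph{ray category} in \cite{FS}.

\begin{Remark}
In \cite{FS} the surface may have a boundary, which is covered by nodes and by lines labeled with one-sided module categories. Cap each boundary circle by a domain labeled $\vect$. Since $Z_\vect(\cX)=\cX$ and the holonomy of such a domain is trivial, this changes none of the spaces and maps below. Our results therefore include surfaces with boundary.
\end{Remark}

Put $\cE=\boxtimes_e\cM_e$ and $m=\boxtimes_em_e$. The category $\cE\boxtimes\ov\cE$ has one factor for each end, and it contains the objects
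\[
w=\boxtimes_\nu x_\nu\qquad\text{and}\qquad \I=\I_\cE=\boxtimes_e\I_{\cM_e}.
\]
Here $w$ has a balancing for each corner, and $\I$ has a balancing for each side. The \emph{node space}, the \emph{pre-block space} and the map $\delta\colon\N(m)\to\Tp$ are
\[
\N(m)=\langle m\boxtimes\ov m,w\rangle,\qquad \Tp=\langle\I,w\rangle=\bigoplus_\bm\N(\bm),\qquad \delta(f)=f\circ\tau_m .
\]
We let $m$ vary over $\cE$. Then $\Tp$ is the coend of the node spaces, and $\delta$ is its universal dinatural family.

Write $\ell_{c,a}$ for the arc operator of $w$ at the corner $c$. Operators at different corners commute. For a domain $P$ and $a\in\cA_P$, set
\[
\ell_{P,a}=\prod_{c\text{ corner of }P}\ell_{c,a}\colon\ \N(m)\to\N(a\cdot m).
\]
The object $a\cdot m$ arises from $m$ by acting once for each side in $P$: by $m_e\mapsto am_e$ for a left side, and by $m_e\mapsto m_ea^*$ for a right side.

\subsection{Holonomy and the evaluation}\label{sec:hol}

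Fix a domain $P$ with $n$ sides and put $\cA=\cA_P$. The $i$-th side gives a left action $\triangleright_i$ of $\cA$ at one end of its line and a right action $\triangleleft_i$ at the other. Number sides and corners cyclically so that the balancings for the $i$-th side and the $i$-th corner $c_i$ have the form
\[
\sigma^{(i)}_a\colon\ a\triangleright_i\I\to\I\triangleleft_ia\qquad\text{and}\qquad a\triangleright_iw\to w\triangleleft_{i+1}a .
\]
Together with duality, they move $a^*$ from one side to the next:
\begin{equation}\label{eq:step}
\langle a^*\triangleright_i\I,w\rangle\cong\langle\I,a\triangleright_iw\rangle\cong\langle\I,w\triangleleft_{i+1}a\rangle
\cong\langle\I\triangleleft_{i+1}a^*,w\rangle\cong\langle a^*\triangleright_{i+1}\I,w\rangle .
\end{equation}
Put $G(q)=\langle q\triangleright_1\I,w\rangle$ for $q\in\cA$, so that $G(1)=\Tp$. Performing \eqref{eq:step} for $i=1,\dots,n$, with $q$ left in place, defines the \emph{holonomy} $\hol_{a,q}\colon G(a^*q)\to G(qa^*)$. Let
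\[
H_a=\hol_{a,a}\circ G(\varepsilon_{a^*})\colon\ \Tp\to G(aa^*).
\]
A vector $v\in\Tp$ is \emph{flat at $P$} if $H_\ba(v)=G(\varepsilon_\ba)(v)$ for all simple $\ba$. The \emph{block space} $\T$ consists of the vectors that are flat at every domain. The \emph{holonomy idempotent} of $P$ is
\[
h_P=\frac1{\cD_\cA}\sum_\ba\rd_\ba\,G(\eta_\ba)\circ H_\ba .
\]
After the following proposition, the holonomy will not be needed again.

\begin{Proposition}\label{prop:key}
For all $m\in\cE$ and $f\in\N(m)$,
\begin{equation}\label{eq:local}
h_P(\delta f)=\frac1{\cD_\cA}\sum_\ba\rd_\ba\,\delta(\ell_{P,\ba}f).
\end{equation}
The map $h_P$ is a projection onto the vectors flat at $P$. It does not depend on the choice of the first side, and the projections of different domains commute.
\end{Proposition}

\begin{proof}
Written out, \eqref{eq:step} is the map $g\mapsto\ell_{c_i,a}(g)\circ\eta_a^{(i)}\circ\sigma^{(i+1)}_{a^*}$. Here a superscript indicates the side at which a morphism is applied, and identities are suppressed. Start with $g=v\circ\varepsilon^{(1)}_{a^*}$ and use the third identity in \eqref{eq:arcs}. In the first step, $\eta^{(1)}_a$ cancels $\varepsilon_{a^*}^{(1)}$ by the zigzag identity. In each later step, $\eta_a^{(i)}$ combines with the factor $\sigma_{a^*}^{(i)}$ of the preceding step to give $\chi_a^{(i)}$. Hence
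\begin{equation}\label{eq:H}
H_a(v)=\ell_{P,a}(v)\circ\chi_a^{(2)}\circ\dots\circ\chi_a^{(n)}\circ\big(a\triangleright_1\sigma^{(1)}_{a^*}\big).
\end{equation}
Applying $G(\eta_a)$ turns the last factor into $\chi_a^{(1)}$. For $v=f\circ\tau_m$, we now use Lemma~\ref{lem:silent}(i) once for each side and find
\[
G(\eta_a)H_a(f\circ\tau_m)=\ell_{P,a}(f)\circ\tau_{a\cdot m}.
\]
This proves \eqref{eq:local}. The vectors $\delta f$ span $\Tp$, and arc operators at different corners commute. So \eqref{eq:local} implies the last sentence of the proposition.

It remains to identify $h_P$ as a projection. Write $G=\langle-,z\rangle$ with $z\in\cA$. By duality, $\hol_{a,q}$ is an isomorphism $\langle q,az\rangle\to\langle q,za\rangle$, natural in $q$ and $a$. It therefore comes from a natural isomorphism $az\to za$. This is a balancing. Indeed, a product crosses a corner or a side one factor at a time. A crossing made by the leading factor commutes with any crossing behind it, by naturality and because the balancings commute. So moving a product around $P$ is the same as moving its factors in turn.

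In terms of $z$, the holonomy is the single step \eqref{eq:step} for the pair $(1,z)$ in place of $(\I,w)$. The calculation \eqref{eq:H} with $n=1$ gives $H_a(v)=\ell_a(v)$ for $v\colon1\to z$. The unit object has $\rho_a=\varepsilon_a$ and $\chi_a=\eta_a$. Therefore $v$ is flat if and only if it is central, and $h_P=r$. Lemma~\ref{lem:r} completes the proof.
\end{proof}

Consequently $\prod_Ph_P$ defines a projection $\pi\colon\Tp\to\T$.

\begin{Definition}
The \emph{evaluation} of $\Sigma$ is $|\Sigma|=\pi\circ\delta\colon\N(m)\to\T$.
\end{Definition}

By \eqref{eq:local}, it is a sum over one simple object for each domain:
\begin{equation}\label{eq:formula}
|\Sigma|f=\sum_{(\ba_P)}\bigg(\prod_P\frac{\rd_{\ba_P}}{\cD_{\cA_P}}\bigg)\;\delta\bigg(\prod_P\ell_{P,\ba_P}\,f\bigg).
\end{equation}

\subsection{Lasso graphs and traces}

A \emph{lasso graph} $Q$ is an extruded graph on $\mathbb S^2$ with one node and one line. Let ${}_\cA\cM_\cB$ and $m$ label the line. The node label $x$ lies in the center $\cZ$ of $\cM\boxtimes\ov\cM$ over $\cA\boxtimes\cB$. If $x=\I_\cM$, we speak of a \emph{loop graph} $O$. Denote the trace of $\cM\boxtimes\ov\cM$ on $\langle\I,\I\rangle$ by $\theta$.

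\begin{Theorem}\label{thm:loop}
The block space of $Q$ is $\langle\I,x\rangle_\cZ$. Every linear form on it equals $\theta(\varphi\circ-)$ for some $\varphi\in\langle x,\I\rangle_\cZ$. For all such $\varphi$ and all $f\in\N(m)$,
\begin{equation}\label{eq:lasso}
\theta(\varphi\circ|Q|f)=\Tr_\cM\big(\sil^{-1}(\varphi\circ f)\big).
\end{equation}
In particular, a loop graph satisfies $\theta\circ|O|=\Tr_\cM\circ\sil^{-1}$.
\end{Theorem}

\begin{proof}
Each of the two domains has one side. By \eqref{eq:H}, their idempotents are the maps $r$ for $\cA$ and for $\cB$. So $\pi$ is the map $r$ for $\cA\boxtimes\cB$, and $\T=\langle\I,x\rangle_\cZ$.

Write $\varphi\circ f=\sil(g)$. Since $\varphi$ is central, Lemma~\ref{lem:silent}(ii) gives $\varphi\circ\ell_a\ell_b(f)=\sil(agb^*)$ for $a\in\cA$ and $b\in\cB$. By Lemma~\ref{lem:silent}(iii),
\[
\theta\big(\varphi\circ\delta(\ell_a\ell_bf)\big)=\Tr(agb^*)=\rd_a\rd_b\Tr(g).
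\]
Inserting this into \eqref{eq:formula} yields \eqref{eq:lasso}.

For $x=\I$ and $\varphi=\id$, equation \eqref{eq:lasso} and Lemma~\ref{lem:silent}(iii) show that $\theta\circ r=\theta$. Given any $x$ and a non-zero $v\in\T$, choose $t\in\langle x,\I\rangle$ with $\theta(t\circ v)\ne0$. Then $\theta(r(t)\circ v)=\theta(r(t\circ v))=\theta(t\circ v)\neq0$. Hence the forms $\theta(\varphi\circ-)$ with central $\varphi$ separate the points of $\T$, and so they exhaust $\T^*$.
\end{proof}

\section{Invariance under moves}\label{sec:moves}

\subsection{The moves}

A move replaces an extruded graph $\Sigma$ by another one, $\Sigma'$, whose data we mark by primes. For every choice $m$ of objects on the lines of $\Sigma$, it prescribes objects $m'$ for $\Sigma'$ and a linear map $\psi\colon\N(m)\to\N'(m')$. Let $\Psi^{\mathrm p}\colon\Tp\to\Tp'$ be the map that equals $\delta'\circ\psi$ on each summand $\N(\bm)$, and let $\Psi\colon\T\to\T'$ be the restriction of $\pi'\circ\Psi^{\mathrm p}$.

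\begin{Definition}
A move is a \emph{move of invariance} if $\Psi\circ|\Sigma|=|\Sigma'|\circ\psi$ whenever it can be applied.
\end{Definition}

The invariance theorem of \cite{FS} concerns three elementary and two composite moves. Labels and tensor factors that are not mentioned stay unchanged.

\medskip\noindent\textbf{OR -- orientation reversal.}
The orientation of a line is reversed, and its label $(\cM,m)$ becomes $(\ov\cM,\ov m)$. The map $\psi$ is the identity.

\medskip\noindent\textbf{C -- contraction.}
A line labeled $(\cM,m)$ that joins two distinct nodes is contracted. The nodes may have any valence, provided that they are not both univalent. Write the underlying objects of their labels as $x=\bigoplus x_\cK\boxtimes\ov{x_\cM}$ and $y=\bigoplus y_\cM\boxtimes y_\cL$, where $\cK$ and $\cL$ are the Deligne products over the remaining ends. The new node has the label
\[
x\bullet y=\bigoplus\langle x_\cM,y_\cM\rangle\otimes x_\cK\boxtimes y_\cL,
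\]
and
\begin{equation}\label{eq:psiC}
\psi\colon\ \langle k\boxtimes\ov m,x\rangle\otimes\langle m\boxtimes l,y\rangle\to\langle k\boxtimes l,x\bullet y\rangle
\end{equation}
composes the components $x_\cM\to m\to y_\cM$. By \eqref{eq:yoneda}, the target of \eqref{eq:psiC} is the coend of its source over $m$.

Each new corner $c'$ consists of one, two or three old corners, joined along sides of the contracted line. The balancing of $x\bullet y$ at $c'$ is given by
\begin{equation}\label{eq:arcsC}
\ell_{c',a}\circ\psi=\psi\circ\prod_{c\subset c'}\ell_{c,a}.
\end{equation}
The right-hand side is dinatural in $m$, so this defines $\ell_{c',a}$. These operators inherit commutativity and the relations \eqref{eq:arcs} from the old ones. For the last relation, one moves $t\colon a\to b$ across the old corners by \eqref{eq:arcs}, and along the contracted line by the dinaturality of $\psi$. In terms of bimodule functors, $\bullet$ is composition; see Appendix~\ref{app:conv}.

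\medskip\noindent\textbf{EF -- edge fusion.}
Two distinct parallel lines, labeled $(\cM,m)$ and $(\cN,n)$, bound a domain $P$ with two corners and label $\cB$. They are replaced by one line labeled $(\cM\rel\cN,m\rel n)$, and the node labels are kept.

Put $\cX=\cM\boxtimes\cN$, $\cZ=\cM\rel\cN$ and $p=m\boxtimes n$. Then $w'$ is $w$ together with its two balancings at $P$. It is an object of $\cZ\boxtimes\ov\cZ\boxtimes\mathcal R$, where $\mathcal R$ collects the other ends, and hence a direct sum of objects
\begin{equation}\label{eq:summand}
y\boxtimes\ov x\boxtimes w_0,\qquad x,y\in\cZ,\quad w_0\in\mathcal R .
\end{equation}
On such a summand, for $u\colon x\to p$ and $v\colon p\to y$ in $\cX$,
\[
\psi(v\boxtimes\ov u\boxtimes f_0)=\cD_\cB^{-1}\;\hat v\boxtimes\ov{\check u}\boxtimes f_0 .
\]
This map is bijective by Lemma~\ref{lem:r}.

\medskip\noindent\textbf{SN -- silent node.}
A line labeled $(\cM,m)$ is subdivided by a node labeled $\I_\cM$, and $\psi(f)=f\otimes\sil(\id_m)=f\otimes\kappa_m$.

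\medskip\noindent\textbf{L -- loop move.}
A line labeled $(\cM,m)$ that bounds a domain $P$ with one corner is removed, provided that its node meets another line. Let $\cZ$ be the center of $\cM\boxtimes\ov\cM$ over $\cA_P$. Keeping the balancing at $P$, write the node label as $x=\bigoplus x_0\boxtimes\ov{x_1}$ with $x_1\in\cZ$. The new label is $x\bullet\I_\cM=\bigoplus\langle x_1,\I_\cM\rangle_\cZ\otimes x_0$, where the contraction is taken over $\cZ$. For $u\colon x_1\to m\boxtimes\ov m$, one sets $\psi(f_0\boxtimes\ov u)=r(\kappa_m\circ u)\otimes f_0$.

\begin{Theorem}\label{thm:moves}
Each of $\mathbf{OR}$, $\mathbf C$, $\mathbf{EF}$, $\mathbf{SN}$ and $\mathbf L$ is a move of invariance, and in each case $\Psi$ is an isomorphism.
\end{Theorem}

The proof is in Appendix~\ref{app:moves}. We first draw the consequence for graphs on the sphere.

\subsection{Uniqueness on the sphere}

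A \emph{pre-evaluation} assigns a linear map $\|\Sigma\|\colon\N\to\T$ to each extruded graph on $\mathbb S^2$. It is \emph{compatible} with a move if $\Psi\circ\|\Sigma\|=\|\Sigma'\|\circ\psi$. The label $x\bullet y$ is defined up to canonical isomorphism, and, as in \cite{FS}, any representative is admitted as the result of $\mathbf C$.

\begin{Theorem}\label{thm:unique}
The evaluation $|-|$ is the only pre-evaluation that satisfies \eqref{eq:lasso} on lasso graphs and is compatible with $\mathbf{OR}$, $\mathbf C$ and $\mathbf{EF}$.
\end{Theorem}

Since $\T$ is finite-dimensional, this is equivalent to the corresponding statement for the scalar evaluation $(\Sigma,f,\lambda)\mapsto\lambda(|\Sigma|f)$, where $\lambda\in\T^*$.

\begin{proof}
The evaluation has these properties by Theorems~\ref{thm:loop} and~\ref{thm:moves}. Let $\|-\|$ have them too, and call $\Sigma$ \emph{good} if $\|\Sigma\|=|\Sigma|$. Lasso graphs are good by Theorem~\ref{thm:loop}. For an elementary move we have $\Psi\circ(\|\Sigma\|-|\Sigma|)=(\|\Sigma'\|-|\Sigma'|)\circ\psi$ with $\Psi$ injective. Therefore:
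\begin{itemize}\itemsep=0pt
\item[(a)] if $\Sigma'$ is good, so is $\Sigma$;
\item[(b)] if $\Sigma$ is good and $\psi$ is surjective, then $\Sigma'$ is good.
\end{itemize}
By Appendix~\ref{app:composite}, $\mathbf{SN}$ is undone by a contraction with surjective $\psi$, so (b) shows that (a) holds for $\mathbf{SN}$. It then holds for $\mathbf L$, which is composed of $\mathbf{SN}$ and elementary moves.

The graph is connected, because its domains are disks. Suppose that it has at least two lines. If some line joins distinct nodes, we contract it. Otherwise there is a single node, and $\mathbf L$ applies to an innermost loop. By (a) and induction, we are left with graphs that have one line. Such a graph is a lasso or a segment with two univalent nodes.

Let $\Sigma$ be a segment labeled $({}_\cA\cM_\cA,m)$. Subdivide it by $\mathbf{SN}$, and transport the labels of one half and of its two nodes along the equivalence $\cM\to\cA\rel\cM$. Call the result $\Sigma_1$. Contracting this half still returns $\Sigma$, with surjective $\psi$. Contracting the other half gives a segment $\Sigma_2$ labeled $(\cA\rel\cM,1\rel m)$. This segment arises by $\mathbf{EF}$ from a graph $\Sigma_3$ with two parallel lines labeled $(\cA,1)$ and $(\cM,m)$, and $\Sigma_3$ contracts to a lasso. Applying (a), (b), (a), (b) in turn shows that $\Sigma_3$, $\Sigma_2$, $\Sigma_1$ and $\Sigma$ are good.
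\end{proof}

\appendix

\section{Verification of the moves}\label{app:moves}

\subsection{Strategy}

To prove Theorem~\ref{thm:moves}, it suffices to find for each move an isomorphism $\Phi\colon\T\to\T'$ such that
\begin{equation}\label{eq:crit}
\Phi\circ|\Sigma|=|\Sigma'|\circ\psi\qquad\text{for all choices of objects on the lines.}
\end{equation}
Indeed, for simple objects this reads $\Phi\circ\pi=\pi'\circ\Psi^{\mathrm p}$, and restriction to $\T$ gives $\Phi=\Psi$. The existence of such a $\Phi$ is preserved under composition of moves.

\subsection{Elementary moves}

\noindent\textbf{OR.}
The categories at the ends, the node labels, the map $\delta$ and the arc operators are unchanged. By \eqref{eq:local}, so are the idempotents $h_P$. Take $\Phi=\id$.

\medskip\noindent\textbf{C.}
Compute the coend $\Tp$ by first taking the coend over the contracted line. By \eqref{eq:psiC}, this gives an isomorphism $\Phi\colon\Tp\to\Tp'$ with $\Phi\circ\delta=\delta'\circ\psi$. The two graphs have the same domains. Multiplying \eqref{eq:arcsC} over the corners of a domain $P$ gives $\ell'_{P,a}\circ\psi=\psi\circ\ell_{P,a}$. Hence $\Phi\circ h_P=h'_P\circ\Phi$ by \eqref{eq:local}. So $\Phi$ restricts to an isomorphism of block spaces that satisfies \eqref{eq:crit}.

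\medskip\noindent\textbf{EF.}
Let $U$ forget the two balancings at the domain $P$ between the fused lines. The family $f\mapsto\delta(Uf)$ on the node spaces of $\Sigma'$ is dinatural, so it defines a map
\[
j\colon\ \Tp'\to\Tp,\qquad j\circ\delta'=\delta\circ U .
\]
The functor $U$ commutes with the arc operators at all remaining corners. By \eqref{eq:local},
\begin{equation}\label{eq:jh}
j\circ h'_{R}=h_{R}\circ j\qquad\text{for every domain }R\neq P .
\end{equation}

Now consider one summand \eqref{eq:summand}. By \eqref{eq:yoneda}, it contributes
\[
\langle x,y\rangle_\cZ\otimes V\ \text{ to }\Tp'\qquad\text{and}\qquad\langle x,y\rangle\otimes V\ \text{ to }\Tp,
\]
where $V$ is the coend over the other lines. We omit the factor $V$. Both $\delta$ and $\delta'$ are then composition of morphisms, and $j$ is the inclusion. The two arc operators of $P$ send $v\boxtimes\ov u$ to $\ell_b(v)\boxtimes\ov{(bub^*)\circ\chi_b}$, so $h_P=r$ by \eqref{eq:local}. Moreover, \eqref{eq:hatcheck} gives
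\[
\delta'\psi(v\boxtimes\ov u)=\cD_\cB^{-1}\,\hat v\circ\check u=r(v\circ u).
\]
By Lemma~\ref{lem:r}, $j$ is thus an isomorphism onto the image of $h_P$, and $j\circ\delta'\circ\psi=h_P\circ\delta$. Applying $\prod_{R\ne P}h_R$ and using \eqref{eq:jh}, we obtain $j(\T')=\T$ and $j\circ|\Sigma'|\circ\psi=|\Sigma|$. Take for $\Phi$ the inverse of $j|_{\T'}$.

\subsection{Composite moves}\label{app:composite}

\noindent\textbf{SN.}
Let $x$ label the node at the $\ov\cM$-end of the line. After subdividing, contract the half between $x$ and the silent node. The composite map on node spaces is
\[
\langle k\boxtimes\ov m,x\rangle\to\langle k\boxtimes\ov m,x\bullet\I_\cM\rangle,\qquad f\mapsto\psi_{\mathbf C}(f\otimes\kappa_m).
\]
It is natural in $k$ and $m$. It is bijective for simple $m$, because $\langle\mathbf n\boxtimes\ov\bm,\I_\cM\rangle$ is spanned by $\kappa_\bm$ for $\mathbf n=\bm$ and vanishes otherwise. It commutes with arc operators by \eqref{eq:arcsC} and Lemma~\ref{lem:silent}(ii). So it comes from an isomorphism $x\cong x\bullet\I_\cM$ of node labels. Under this isomorphism the contraction returns $\Sigma$, and $\psi_{\mathbf C}\circ\psi_{\mathbf{SN}}=\id$. Therefore $\Phi_{\mathbf C}\circ|\Sigma'|\circ\psi_{\mathbf{SN}}=|\Sigma|$, and we take $\Phi=\Phi_{\mathbf C}^{-1}$.

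\medskip\noindent\textbf{L.}
Subdivide the loop by $\mathbf{SN}$, reverse one half by $\mathbf{OR}$, fuse the two halves across $P$ by $\mathbf{EF}$, and contract the resulting line by $\mathbf C$. The node label becomes $x\bullet\I_\cM$. With $v=\kappa_m$, the vector $f_0\boxtimes\ov u$ is sent to
\[
\cD_{\cA_P}^{-1}\,(\hat v\circ\check u)\otimes f_0=r(\kappa_m\circ u)\otimes f_0,
\]
by \eqref{eq:hatcheck}. So this composite is the move $\mathbf L$, which therefore satisfies \eqref{eq:crit}. Theorem~\ref{thm:moves} is proved.\qed

\section{Comparison of conventions}\label{app:conv}

\noindent\textbf{Block spaces.}
In \cite[Section~3.2]{FS}, flatness at $P$ is the equalizer of two maps defined by a bi-balanced functor. The two balancings of that functor are the holonomy and the balancing of $\I$ at the first side. Composing both maps with the inverse of the latter turns them into the maps $H_\ba$ and $G(\varepsilon_\ba)$ of Section~\ref{sec:hol}, up to renaming $\ba$ as $\ba^*$. The holonomy idempotent of \cite{FS} applies a duality morphism, moves one strand around $P$, closes the strand and sums with weights $\rd_\ba/\cD_\cA$. This is our $h_P$.

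\medskip\noindent\textbf{Contraction.}
In \cite{FS}, $x\bullet y$ is introduced for bivalent nodes as a composite of bimodule functors. The functor $F_x$ belonging to $x$ is given by $\langle k\boxtimes\ov m,x\rangle\cong\langle k,F_x(m)\rangle$. Its module constraint $\mu^x\colon aF_x(m)\to F_x(am)$ is determined by $\ell_a(f)=\mu^x\circ(af)$, and \eqref{eq:psiC} becomes $\psi(f\otimes g)=F_x(g)\circ f$. By naturality of $\mu^x$,
\[
\psi(\ell_af\otimes\ell_ag)=F_x(\mu^y)\circ\mu^x\circ\big(a\,\psi(f\otimes g)\big),
\]
and likewise for the right actions. So \eqref{eq:arcsC} gives $x\bullet y$ the constraints of $F_x\circ F_y$. We have stated $\mathbf C$ for arbitrary valence because the uniqueness proof, here as in \cite{FS}, uses it in that generality.

\medskip\noindent\textbf{Normalizations.}
Our map $\sil$ is the one used in the proof of the loop formula in \cite[Appendix~B]{FS}. The formula in \cite[Section~2.11]{FS} has an additional factor $\rd_\bm$ in the $\bm$-component. With that factor and the balancing \eqref{eq:sigmaI}, a loop labeled $\id_\bm$ would evaluate to $\rd_\bm^2$ instead of $\rd_\bm$.

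The trace on the ray category of a lasso graph in \cite{FS} is $(\cD_\cA\cD_\cB)^{-1}$ times that of $\cM\boxtimes\ov\cM$. The form $\theta$ is defined there as $\cD_\cA\cD_\cB$ times this trace, and so it agrees with ours. The lasso formula \cite[Proposition~3.21]{FS} is printed without the factor $\cD_\cA\cD_\cB$. It is needed for that formula to specialize to the loop formula, and \eqref{eq:lasso} includes it.

\end{document}
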